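\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Fr}{\operatorname{Fr}}
\newcommand{\HH}{\mathcal H}
\newcommand{\F}{\mathbb F}

\begin{document}
\title[Bounds via orbit sums]{Bounds on Higher-Dimensional Wigner Distributions via Orbit Sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary, self-contained proof of the Gurevich--Hadani bound for eigenvectors of maximal tori in the Weil representation of $Sp(2N,\F_q)$. We sum the Heisenberg operators over an orbit of the torus and diagonalize the sum by completing a square. Self-reducibility, character formulas and $\ell$-adic cohomology are not used, and the Riemann hypothesis for curves is not assumed. The deepest input is B\'ezout's theorem.
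\end{abstract}
\maketitle

\section{Introduction}

\subsection{Eigenvectors of tori}
Fix a finite field $k=\F_q$ of odd order, a non-trivial additive character $\psi$ of $k$, and a symplectic space $(V,\omega)$ of dimension $2N$ over $k$. A \emph{Weyl system} is a family of unitary operators $\pi(v)$, $v\in V$, on a finite-dimensional Hilbert space $\HH$, such that
\begin{equation}\label{weyl}
\pi(u)\pi(v)=\psi(\tfrac12\omega(u,v))\,\pi(u+v).
\end{equation}
In particular $\pi(0)=I$ and $\pi(v)^*=\pi(-v)$. The irreducible Weyl system is the Heisenberg representation. Its space carries the Weil representation $\rho$ of $Sp=Sp(V,\omega)$, which is unitary and satisfies
\begin{equation}\label{egorov}
\rho(g)\pi(v)\rho(g)^{-1}=\pi(gv).
\end{equation}
We will use nothing else about $\rho$.

Let $T\subset Sp$ be the group of rational points of a maximal torus. Suppose that $v\in V$ is \emph{cyclic}, i.e., lies in no proper $T$-invariant subspace. The $\omega$-self-adjoint endomorphisms of $V$ that commute with $T$ then form a product of fields (Appendix \ref{Pcoord}). The number $r$ of these fields is the \emph{symplectic rank} of $T$. The problem is to bound the Wigner distribution $\langle\varphi|\pi(v)\varphi\rangle$ of an eigenvector $\varphi$ of $\rho(T)$, and the $N$-dimensional exponential sums
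\[
c_\chi=\sum_{g\in T}\chi^{-1}(g)\Tr(\pi(v)\rho(g))
\]
attached to the characters $\chi$ of $T$.

\begin{theorem}[Sharp bound]\label{main}
If $v$ is cyclic and $\varphi$ is a unit eigenvector of $\rho(T)$, then
\[
|\langle\varphi|\pi(v)\varphi\rangle|\le\frac{2^r\sqrt q^{\,N}}{|T|}\le\Big(\frac{2q}{q-1}\Big)^{r}\frac1{\sqrt q^{\,N}}.
\]
If $T$ acts irreducibly on $V$, then for all $v\neq0$ and all $\chi$,
\[
|\langle\varphi|\pi(v)\varphi\rangle|\le 2/\sqrt q^{\,N}\qquad\text{and}\qquad|c_\chi|\le2\sqrt q^{\,N}.
\]
\end{theorem}

This is the main result of Gurevich and Hadani \cite[(1.4), Theorems 4.1 and 4.4]{GH1}. Their general bound has an additional factor $m_\chi$, the dimension of the character space containing $\varphi$.

\subsection{Wigner distributions as traces}
The argument of \cite{GH1} starts by cutting $V$ into planes over extension fields of $k$. It then has four stages.
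\begin{itemize}
\item Self-reducibility \cite{Ge} identifies a restriction of $\rho$ with a tensor product of Weil representations of groups $SL_2$.
\item A multiplicity formula turns the Wigner distribution into a trace.
\item The character formula of \cite{GH3} turns the trace into a one-dimensional sum.
\item That sum is bounded using the Grothendieck trace formula, Deligne's theory of weights and a computation of Swan conductors.
\end{itemize}
The case $N=1$ was settled in \cite{GH2}; for split tori see also \cite{DGI}. Kelmer \cite{Ke} independently reached products of the same one-dimensional sums, also by factoring the representation over extension fields. Kurlberg, Rosenzweig and Rudnick \cite[Appendix A]{KRR}, following W.~Li, replace the last stage by class field theory and the Riemann hypothesis for curves. The recent short proof of Deligne's bound explained in \cite{Za} still requires $\ell$-adic cohomology.

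\subsection{Sharp bound via orbit sums}
By \eqref{egorov}, the Wigner distribution is constant on $T$-orbits. It is therefore controlled by the operator
\[
M_v=\sum_{g\in T}\pi(gv),
\]
whose definition does not involve $\rho$.

\begin{theorem}[Bound on orbit sums]\label{orbit}
For every Weyl system and every cyclic vector $v$, we have $\|M_v\|\le2^r\sqrt q^{\,N}$.
\end{theorem}

We too cut $V$ into planes. The operator $M_v$ is then an ordinary product of $r$ operators on $\HH$. Since reducible Weyl systems are allowed, the inequality $\|MM'\|\le\|M\|\|M'\|$ replaces self-reducibility.

In a plane the orbit is a conic, and Fourier expansion of its equation writes $M_v$ as a combination of Gaussian operators. Completing a square shows that these, with at most two exceptions, multiply like elements of a cyclic group. This exhibits the eigenvalues of $M_v$ as one-dimensional sums. For a bound on the norm we need not know which of the sums occur, how often, or for which $\varphi$. Thus the multiplicity and character formulas are unnecessary.

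\subsection{Results}
\begin{enumerate}
\item \emph{A direct reduction.} The first three stages above are replaced by one identity, Proposition \ref{comp}. This route is our contribution; its tools are older. Averaging over the torus appears in \cite{KR} and \cite{GH2}. Gaussian operators and their composition law are familiar from Howe's oscillator semigroup \cite{H} and, over finite fields, from \cite{GH3}. Zhi \cite{Zh} has recently applied them to incidence bounds.
\item \emph{An elementary one-dimensional estimate.} We prove the required case of Weil's bound \cite{W} in full, for split and inert tori at once. The method is Stepanov's in Bombieri's form \cite{B}. Our curve is an explicit plane curve, so counting monomials replaces the Riemann--Roch theorem.
\item \emph{Quantum unique ergodicity.} The applications to toral automorphisms in \cite{GH1} follow, without multiplicity factors, for pure and statistical states together.
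\end{enumerate}

\subsection{Structure of the paper}
Section \ref{Stori} puts the torus in coordinates, and Section \ref{Sgauss} introduces the Gaussian operators. Theorems \ref{main} and \ref{orbit} are proved in Section \ref{Sbounds} and applied in Section \ref{Sque}. Appendix \ref{Aproofs} contains two computations. Appendix \ref{Aweil} proves the one-dimensional estimate.

\section{Tori and quadratic algebras}\label{Stori}

For a finite field $F$ of odd order and $d\in F^*$, consider the \emph{quadratic algebra} $F[\theta]/(\theta^2-d)$, with the conjugation $\bar\theta=-\theta$. Put $\epsilon=1$ if $d$ is a square in $F$ (the \emph{split} case), and $\epsilon=-1$ otherwise (the \emph{inert} case). Accordingly the algebra is $F\times F$ or a field. In both cases the norm $x\mapsto x\bar x$ takes every value in $F^*$ exactly $|F|-\epsilon$ times.

The following description of maximal tori is classical; compare \cite{SS}.

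\begin{lemma}[Coordinates]\label{coord}
Let $v$ be cyclic for $T$. Then $V$ can be identified with a product $A=A_1\times\dots\times A_r$ of quadratic algebras $A_\alpha=K_\alpha[\theta_\alpha]$ over finite extensions $K_\alpha/k$, so that $v=1$, the torus is $T=\{a\in A:a\bar a=1\}$ acting by multiplication, and
\[
\tfrac12\omega(x,y)=\sum_\alpha\Tr_{K_\alpha/k}\big(\theta_\alpha(x_\alpha\bar y_\alpha-\bar x_\alpha y_\alpha)\big).
\]
\end{lemma}

The proof is in Appendix \ref{Pcoord}. Writing $q_\alpha=|K_\alpha|$, we get
\begin{equation}\label{size}
\prod q_\alpha=q^N,\qquad|T|=\prod(q_\alpha-\epsilon_\alpha)\ge q^N(1-1/q)^r.
\end{equation}

\section{Gaussian operators}\label{Sgauss}

Until Subsection \ref{Sgen} we work with a single quadratic algebra $A=k[\theta]$, $\theta^2=d$, and any Weyl system on it:
\begin{equation}\label{plane}
\pi(x)\pi(y)=\psi\big(\theta(x\bar y-\bar xy)\big)\,\pi(x+y).
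\end{equation}

\subsection{The composition law}
For $t\in k$ define
\[
U_t=\frac\epsilon q\sum_{x\in A}\psi(tx\bar x)\,\pi(x).
\]
Then $U_t^*=U_{-t}$, and orthogonality of additive characters gives
\begin{equation}\label{fourier}
M:=\sum_{x\bar x=1}\pi(x)=\epsilon\sum_{t\in k}\psi(-t)\,U_t.
\end{equation}

\begin{proposition}[Composition law]\label{comp}
We have
\[
U_sU_t=U_{\frac{st+d}{s+t}}\quad(s+t\ne0),\qquad\quad
U_{-t}U_t=\sum_{w\,:\,(t+\theta)w=0}\psi(tw\bar w)\,\pi(w).
\]
\end{proposition}

The proof is in Appendix \ref{Pcomp}.

\subsection{A cyclic group}
Choose $\delta\in\bar k$ with $\delta^2=d$, so that $\delta^q=\epsilon\delta$. Let $\mu\subset\bar k^*$ be the group of $(q-\epsilon)$-th roots of unity. For $t\in\bar k\smallsetminus\{\pm\delta\}$ put $\kappa(t)=(t+\delta)/(t-\delta)$. Then
\begin{equation}\label{frob}
\kappa(t^q)=\kappa(t)^{\epsilon q}.
\end{equation}
Hence $\kappa$ maps $X=k\smallsetminus\{\pm\delta\}$ injectively into $\mu\smallsetminus\{1\}$. Both sets have $q-1-\epsilon$ elements, so this map is a bijection.

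\begin{corollary}\label{rep}
The rules $R(1)=I$ and $R(\kappa(t))=U_t$, $t\in X$, define a unitary representation of $\mu$ on $\HH$.
\end{corollary}

\begin{proof}
Let $s,t\in X$. The element $t+\theta$ has norm $t^2-d\neq0$, so it is a unit and $U_t^*U_t=U_{-t}U_t=I$. This agrees with $\kappa(-t)\kappa(t)=1$. If $s+t\ne0$, then $u=(st+d)/(s+t)$ satisfies $u\pm\delta=(s\pm\delta)(t\pm\delta)/(s+t)$. Thus $u\in X$ and $\kappa(u)=\kappa(s)\kappa(t)$.
\end{proof}

We write $\HH=\bigoplus\HH^\eta$ for the orthogonal decomposition of $R$ according to the characters $\eta$ of $\mu$.

\section{Bounds on orbit sums and Wigner distributions}\label{Sbounds}

\begin{theorem}[One-dimensional estimate]\label{weil}
For every character $\eta$ of $\mu$, the sum $S_\eta=\sum_{t\in X}\eta(\kappa(t))\psi(-t)$ satisfies $|S_\eta|\le2\sqrt q$.
\end{theorem}

The proof is in Appendix \ref{Aweil}. We first deduce that
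\begin{equation}\label{two}
\|M\|\le2\sqrt q.
\end{equation}

\subsection{The inert case}
Here $X=k$. By \eqref{fourier}, $M$ acts on $\HH^\eta$ as the scalar $-S_\eta$, and \eqref{two} follows.

\subsection{The split case}
Now \eqref{fourier} has two further terms, involving $E=U_\delta$ and $E^*=U_{-\delta}$. Proposition \ref{comp} gives
\[
E^2=E,\qquad U_tU_{\pm\delta}=U_{\pm\delta}U_t=U_{\pm\delta}\quad(t\in X).
\]
It also writes $E^*E$ as a sum of $q$ unitary operators, so $\|E\|\le\sqrt q$.

By these relations, $E$ and $E^*$ vanish on $\HH^\eta$ for $\eta\ne1$, where therefore $M=S_\eta$. They also preserve $\HH^1$. Since $\sum_{t\in k}\psi(-t)=0$, on $\HH^1$ we have
\[
M=\psi(-\delta)(E-I)+\psi(\delta)(E^*-I).
\]
It remains to see that $\|I-E\|\le\sqrt q$. This is clear if $E$ is $0$ or $I$. Any other idempotent satisfies the well-known equality $\|I-E\|=\|E\|$. Indeed, relative to the image of $E$ and its orthogonal complement,
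\[
E=\begin{pmatrix}I&B\\0&0\end{pmatrix},\qquad I-E=\begin{pmatrix}0&-B\\0&I\end{pmatrix},
\]
and both have norm $(1+\|B\|^2)^{1/2}$. This proves \eqref{two}.

\subsection{General case}\label{Sgen}
Use the coordinates of Lemma \ref{coord}. The subspaces $A_\alpha$ are mutually orthogonal, so $\pi(x)=\prod\pi(x_\alpha)$ and
\[
M_v=M_1\cdots M_r,\qquad M_\alpha=\sum_{x\in A_\alpha,\ x\bar x=1}\pi(x).
\]
The restriction of $\pi$ to $A_\alpha$ satisfies \eqref{plane} for the field $K_\alpha$ and the non-trivial character $\psi\circ\Tr_{K_\alpha/k}$. By \eqref{two}, $\|M_v\|\le\prod2\sqrt{q_\alpha}=2^r\sqrt q^{\,N}$. This proves Theorem \ref{orbit}.

\subsection{Application to Wigner distributions}
Let $\pi$ be the Heisenberg representation, and let $D\ge0$ be an operator commuting with $\rho(T)$. By \eqref{egorov}, $\Tr(\pi(gv)D)$ does not depend on $g\in T$. Therefore
\begin{equation}\label{density}
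|T|\cdot|\Tr(\pi(v)D)|=|\Tr(M_vD)|\le2^r\sqrt q^{\,N}\,\Tr D.
\end{equation}
Take for $D$ the orthogonal projector onto $\mathbb C\varphi$. With \eqref{size}, this gives the first assertion of Theorem \ref{main}.

Suppose that $T$ acts irreducibly. Then every $v\ne0$ is cyclic, and $A$ is a field because its ideals are $T$-invariant. So $r=1$ and $|T|=q^N+1$, which gives the bound $2/\sqrt q^{\,N}$.

Finally, take for $D$ the projector $|T|^{-1}\sum\chi^{-1}(g)\rho(g)$, of rank $m_\chi$. Then \eqref{density} reads $|c_\chi|\le2m_\chi\sqrt q^{\,N}$, and we claim that $m_\chi\le1$. The $\pi(x)$ span $\operatorname{End}(\HH)$, by irreducibility and Burnside's theorem. Averaging over $T$ shows that their sums over $T$-orbits span the commutant of $\rho(T)$. As $A$ is a field, the orbits are the level sets of $x\bar x$, so these sums are linear combinations of the commuting operators $U_t$. The commutant is thus commutative, which proves the claim and Theorem \ref{main}.

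\section{Hecke quantum unique ergodicity}\label{Sque}

\subsection{The model}
Let $\Lambda\simeq\mathbb Z^{2N}$ be the character lattice of the standard symplectic torus $\mathbb T$. For an odd prime $p$, the Hannay--Berry model quantizes $f\in C^\infty(\mathbb T)$ as $\pi(f)=\sum_{\xi\in\Lambda}\hat f(\xi)\pi(\xi)$, where $\pi$ is the Heisenberg representation of $V=\Lambda/p\Lambda$.

Let $\gamma\in Sp(\Lambda)$ be \emph{generic}: its eigenvalues are distinct, and it preserves no non-zero isotropic subspace of $\Lambda\otimes\mathbb Q$. Assume that $p$ does not divide the discriminant of its characteristic polynomial. The centralizer $T_\gamma$ of $\gamma$ in $Sp(V)$ is the Hecke torus. Call $D\ge0$ a \emph{Hecke state} if $\Tr D=1$ and $D$ commutes with $\rho(T_\gamma)$. Examples are the projector onto a Hecke eigenvector and the normalized projector onto an eigenspace of $\rho(\gamma)$.

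\subsection{The bounds}
For $0\ne\xi\in\Lambda$, let $W_\xi$ be the rational span of the vectors $\gamma^i\xi$. Its radical is invariant and isotropic, hence zero. So $W_\xi$ has even dimension $2n_\xi$, and
\[
\Delta_\xi=\det\big(\omega(\gamma^i\xi,\gamma^j\xi)\big)_{0\le i,j<2n_\xi}
\]
is a non-zero integer. If $p\nmid\Delta_\xi$, these $2n_\xi$ vectors form a basis of a symplectic subspace $V_\xi\subset V$. This subspace is $\gamma$-invariant, because the characteristic polynomial of $\gamma$ on $W_\xi$ has integer coefficients. The eigenvalues of $\gamma$ on $V_\xi$ are distinct, so its centralizer $T_\xi\subset Sp(V_\xi)$ is a maximal torus, with cyclic vector $\xi$. Let $r_{p,\xi}\le n_\xi$ be its symplectic rank.

\begin{theorem}[Sharp rate]\label{rate}
If $p\nmid\Delta_\xi$, every Hecke state $D$ satisfies
\[
|\Tr(\pi(\xi)D)|\le\Big(\frac{2p}{p-1}\Big)^{r_{p,\xi}}\frac1{\sqrt p^{\,n_\xi}}.
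\]
\end{theorem}

\begin{proof}
Extended by the identity on $V_\xi^\perp$, the group $T_\xi$ lies in $T_\gamma$. Average over $T_\xi$ as in \eqref{density}, and apply Theorem \ref{orbit} and \eqref{size} to the Weyl system $\pi|_{V_\xi}$.
\end{proof}

If $\gamma$ acts irreducibly on $\Lambda\otimes\mathbb Q$, then $n_\xi=N$ and $T_\xi=T_\gamma$. We recover \cite[Theorems 1.5 and 1.7]{GH1} without their multiplicity factors. The general case is that of \cite[Theorem 6.5]{GH1}.\footnote{There the exponent of $\sqrt p$ should be read as $\frac12\dim W_\xi$, and the ranks of the rational summands should be added, as the deduction from the irreducible case shows.}

\begin{corollary}[Quantum unique ergodicity]
Let $n=\min_{\xi\neq0} n_\xi$ and $f\in C^\infty(\mathbb T)$. There is a constant $C_f$, independent of $p$, such that every Hecke state satisfies
\[
\Big|\Tr(\pi(f)D)-\int_{\mathbb T}f\,\Big|\le C_f/\sqrt p^{\,n}.
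\]
\end{corollary}

\begin{proof}
For $\xi\ne0$ we have $|\Tr(\pi(\xi)D)|\le3^N(|\Delta_\xi|/p)^{n/2}$. This follows from Theorem \ref{rate} if $p\nmid\Delta_\xi$, and from the trivial bound $1$ otherwise. Take $C_f=3^N\sum_{\xi\ne0}|\hat f(\xi)||\Delta_\xi|^{n/2}$, which is finite since $\Delta_\xi$ grows at most polynomially.
\end{proof}

\appendix

\section{Proofs}\label{Aproofs}

\subsection{Proof of Lemma \ref{coord}}\label{Pcoord}
Let $A\subset\operatorname{End}(V)$ be the linear span of $T$. This commutative algebra is diagonalizable over $\bar k$. Hence it is a product of finite fields, and its trace form is non-degenerate. Since $v$ is cyclic, $Av=V$, and an endomorphism commuting with $T$ is determined by its value at $v$. So $a\mapsto av$ identifies $A$ with $V$, and $A$ is the whole commutant of $T$.

The $\omega$-adjoint $a\mapsto\bar a$ inverts the elements of $T$, so it is an involution of $A$. If $a\in A$ and $a\bar a=1$, then $a$ is symplectic and commutes with the algebraic torus. A maximal torus of the symplectic group is its own centralizer, so $a\in T$.

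Define $\theta\in A$ by $\frac12\omega(av,v)=\Tr_{A/k}(\theta a)$ for all $a\in A$. Then
\[
\tfrac12\omega(xv,yv)=\Tr_{A/k}(\theta x\bar y).
\]
As $\omega$ is skew-symmetric, $\bar\theta=-\theta$. As it is non-degenerate, $\theta$ is a unit. Let $K\subset A$ be the subalgebra of self-adjoint elements. It follows that $A=K\oplus K\theta$, that $\theta^2\in K^*$, and that $\Tr_{A/k}(a)=\Tr_{K/k}(a+\bar a)$. Having no nilpotents, $K$ is a product of fields $K_1\times\dots\times K_r$. Decomposing $A$ and $\theta$ accordingly gives the lemma. \qed

\subsection{Proof of Proposition \ref{comp}}\label{Pcomp}
By \eqref{plane}, $U_sU_t=q^{-2}\sum_w\sum_x\psi(\Phi)\,\pi(w)$, where
\begin{align*}
\Phi&=sx\bar x+t(w-x)(\bar w-\bar x)+\theta(x\bar w-\bar xw)\\
&=cx\bar x-b\bar x-\bar bx+tw\bar w,\qquad c=s+t,\quad b=(t+\theta)w.
\end{align*}
If $c=0$, the sum over $x$ vanishes unless $b=0$, when it equals $q^2\psi(tw\bar w)$. This is the second formula. If $c\ne0$, put $y=x-b/c$. Since $b\bar b=(t^2-d)w\bar w$,
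\[
\Phi=cy\bar y+\frac{st+d}{s+t}\,w\bar w.
\]
The norm takes each non-zero value $q-\epsilon$ times, hence the value zero $q-\epsilon+\epsilon q$ times. So $\sum_y\psi(cy\bar y)=\epsilon q$, which gives the first formula. \qed

\section{Proof of Theorem \ref{weil}}\label{Aweil}

Implied constants below may depend on $q$, but not on $n$.

\subsection{Replacing the sum by a power sum}
This step is the classical $L$-function argument \cite{W}. Put $G=\mu\times k$. For a monic $f=Z^n+cZ^{n-1}+\cdots\in k[Z]$ prime to $Z^2-d$, define
\[
[f]=\big(f(\delta)/f(-\delta),\ c\big)\in G,\qquad\lambda(f)=\eta\big(f(\delta)/f(-\delta)\big)\,\psi(-c).
\]
The quotient lies in $\mu$ because $\delta^q=\epsilon\delta$. Set $\lambda(f)=0$ for the other monic $f$. Then $\lambda$ is completely multiplicative.

For $n\ge3$, adding $aZ^{n-3}(Z^2-d)$ to $f$ multiplies $\lambda(f)$ by $\psi(-a)$. So $\lambda$ sums to zero in each degree $n\ge3$. In degree one it sums to $S_\eta$. Thus, for some $\alpha,\beta\in\mathbb C$ with $S_\eta=-\alpha-\beta$,
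\[
(1-\alpha u)(1-\beta u)=\sum_f\lambda(f)u^{\deg f}=\prod_{h}\big(1-\lambda(h)u^{\deg h}\big)^{-1},
\]
where $h$ runs over the monic irreducible polynomials. For $t\in\F_{q^n}$ let $f_t=\prod_{i=0}^{n-1}(Z+t^{q^i})$. Taking logarithmic derivatives gives
\begin{equation}\label{power}
-\alpha^n-\beta^n=\sum_{\deg h\,|\,n}\deg h\cdot\lambda(h)^{n/\deg h}=\sum_{t\in\F_{q^n}}\lambda(f_t).
\end{equation}

Let $4\mid n$. For $g\in G$, let $\nu_g$ be the number of $t\in\F_{q^n}\smallsetminus\{\pm\delta\}$ with $[f_t]=g$. It suffices to prove
\begin{equation}\label{upper}
|G|\,\nu_g\le q^n+O(q^{n/2}).
\end{equation}
Indeed, $\sum_g\nu_g=q^n-2$, so \eqref{upper} forces $\nu_g=q^n/|G|+O(q^{n/2})$ for every $g$. Since $\lambda$ comes from a non-trivial character of $G$, \eqref{power} gives $\alpha^n+\beta^n=O(q^{n/2})$. Then also
\[
(\alpha^n-\beta^n)^2=2(\alpha^{2n}+\beta^{2n})-(\alpha^n+\beta^n)^2=O(q^n).
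\]
Hence $\alpha^n$ and $\beta^n$ are $O(q^{n/2})$. Letting $n\to\infty$ we get $|\alpha|,|\beta|\le\sqrt q$, so $|S_\eta|\le2\sqrt q$.

\subsection{Counting statement}
Put $e=q-\epsilon$, and consider the curve $C\subset\bar k^2$ of degree $m=q+e\geq5$ given by
\[
(z^q-z-\epsilon\delta)\,y^e=z^q-z+\epsilon\delta.
\]
The two polynomials in $z$ are coprime and have simple roots, so the equation is irreducible over $\bar k$ by Eisenstein's criterion. An element $g=(\zeta,c)\in G$ acts on $C$ by $g(y,z)=(\zeta y,z+c)$. Put $Q=q^{n/2}$. Since $\delta\in\F_{q^2}\subset\F_Q$, the map $\Fr(y,z)=(y^Q,z^Q)$ is a bijection of $C$.

For each $t\in\F_{q^n}\smallsetminus\{\pm\delta\}$, exactly $qe=|G|$ points $P=(y,z)\in C$ have $z^q-z=t$. They satisfy $\kappa(t)=y^{\epsilon q-1}$. By \eqref{frob} and telescoping,
\[
[f_t]=\Big(\prod_{i=0}^{n-1}\kappa(t^{q^i}),\ \sum_{i=0}^{n-1}t^{q^i}\Big)=\big(y^{q^n-1},\ z^{q^n}-z\big).
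\]
In other words, $\Fr^2P=[f_t]P$. So \eqref{upper} follows from the next lemma.

\begin{lemma}[Counting lemma]
For $Q$ large in terms of $m$, and any $g\in G$, at most $Q^2+3m^2Q$ points $P\in C$ satisfy $\Fr^2P=gP$.
\end{lemma}

\subsection{Proof of the Counting lemma}
The auxiliary function below is Bombieri's \cite{B}. Let $L_j$ be the space of functions on $C$ given by polynomials over $\bar k$ of degree at most $j$. For $j\ge m$,
\[
\dim L_j=\binom{j+2}2-\binom{j-m+2}2=mj-\frac{m(m-3)}2.
\]
By B\'ezout's theorem, a non-zero element of $L_j$ has at most $mj$ zeros on $C$, and vanishes to order at most $mj$ at any smooth point.

Choose $l$ with $Q-m\le ml<Q$, and put $l'=l+3m$. Then $\dim L_l\ge Q-m^2$ and $\dim L_{l'}\ge Q+2m^2$. Fix a smooth point $P_0\in C$. By Gaussian elimination, $L_l$ has a basis $(a_i)$ whose orders of vanishing at $P_0$ are distinct. These orders are at most $ml<Q$.

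We seek $b_i\in L_{l'}$, not all zero, such that
\begin{equation}\label{aux}
\sum_i(a_i\circ\Fr)\,(b_i\circ g)=0\quad\text{on }C.
\end{equation}
This is a homogeneous linear system in at least $(Q-m^2)(Q+2m^2)$ unknowns. The left side lies in $L_{lQ+l'}$, so there are at most $m(lQ+l')<Q^2+3m^2$ equations. For large $Q$ a non-zero solution therefore exists. Put
\[
\Theta=\sum_ia_i\,(b_i\circ\Fr)\in L_{l+l'Q}.
\]

If $b_i\ne0$, then $b_i\circ\Fr$ is the $Q$-th power of a non-zero polynomial function on $C$. Hence the non-zero terms of $\Theta$ have orders at $P_0$ that are distinct modulo $Q$, and $\Theta\ne0$.

If $\Fr^2P=gP$, then $\Theta(\Fr P)=0$ by \eqref{aux}. As $\Fr$ is injective, the number of such $P$ is at most $m(l+l'Q)<Q^2+3m^2Q$. This proves the lemma, and with it Theorem \ref{weil}. \qed

\end{document}
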